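\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uu}{\underline u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tO}{\widetilde O}
\newcommand{\Fn}{F_{\rm near}}
\newcommand{\Ff}{F_{\rm far}}
\newcommand{\Sf}{S_{\rm far}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dif}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nonlinear instability of linearly stable periodic waves\\ under compactly supported perturbations}
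\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dissipative systems, a spectral condition ensures that a periodic traveling wave is nonlinearly stable under localized perturbations. We show that no such theorem holds for smooth Hamiltonian PDEs, however smooth and localized the perturbations are required to be. The example is the generalized Korteweg--de Vries equation with flux $3u^2+\sigma e^{-1/u}{\bf 1}_{u>0}$, $\sigma\ne0$, together with any cnoidal wave whose crests are at height zero. Along this wave the Hamiltonian agrees to infinite order with that of KdV, for which the wave is known to be nonlinearly stable. Nevertheless, for every $h\in C_c^\infty(\R)$ in an open half-space and every small $\varepsilon>0$, the perturbation $\varepsilon h$ reaches a size independent of $h$ and $\varepsilon$, even modulo phase modulations, before time $\exp(C/\varepsilon^2)$. The perturbation creates a small soliton, which has negative energy relative to the wave and grows by radiating. We establish its growth law by inverse scattering on the periodic background, and control the radiation left behind over exponentially long times.
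\end{abstract}

\tableofcontents

\section{Introduction}

What stability means for a periodic traveling wave depends on which perturbations are allowed. For \emph{co-periodic} perturbations of KdV-like Hamiltonian systems, Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} gave criteria in terms of the Hessian of the abbreviated action. For \emph{localized} perturbations, the model result belongs to the dissipative theory: diffusive spectral stability implies nonlinear stability, up to a modulation of the phase, for data that are small in $L^1\cap H^s$ \cite{JNRZ}. The Hamiltonian counterpart is singled out as an open problem in \cite{BMR}, along with the search for a suitable notion of \emph{dispersive spectral stability}.

Much has been learned since. Rodrigues \cite{Rod} analyzed the linearized dynamics about the cnoidal waves of the Korteweg--de Vries equation (KdV). Audiard, Rodrigues and Sun \cite{ARS} defined dispersive spectral stability for generalized KdV equations with a smooth flux, and proved that it yields linear decay at rate $t^{-1/3}$. Long-time asymptotics for KdV itself were obtained in \cite{MT}, and Bukieda and de Rijk \cite{BdR} recently proved that cnoidal waves are nonlinearly stable under $H^2(\R)$ perturbations, by means of a higher conserved quantity of KdV. The nonlinear instability theorems of \cite{JLL,RS}, on the other hand, start from spectral instability. One could thus still hope for a general theorem in which spectral and non-resonance conditions imply nonlinear stability, provided that the perturbation is localized enough to disperse.

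We show that there is no such theorem among generalized KdV equations with a smooth flux. We modify the KdV flux only \emph{outside the range} of a cnoidal wave. This leaves unchanged the Hessian of the action, the linearized operator, and all the Taylor coefficients of the Hamiltonian at the wave. The wave then becomes unstable under all small positive multiples of a fixed test function.

The mechanism is as follows. A perturbation of size $\varepsilon$ and of the right sign creates a soliton of amplitude $\varepsilon^2$, which overtakes the crests one after the other. Since the equation is not integrable, each encounter produces a little radiation. In the frame of the wave this radiation has positive energy and the soliton has negative energy, so the soliton grows. The process is exponentially slow. The main difficulty is to show that nothing else happens in the meantime, although the initial radiation is much larger than the soliton.

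Several ideas come from earlier work. That solitons of non-integrable equations feed on ambient waves is part of the physical picture of soliton turbulence \cite{ZPSY}. Growth laws of `Fermi golden rule' type go back to \cite{Sigal,SW}, and were applied to modes of negative energy in \cite{Cuc}. In finite dimensions, Douady \cite{Dou} showed that the stability of an elliptic point is not always decided by its Taylor series. We use the perturbation equations for scattering data of \cite{KM,KN} and trace formulas in the manner of \cite{DT,GS,GHS}. The use of the reflection coefficient on complex contours, as in \cite{Ryb}, plays the role of the exponential weights of \cite{PW}. Finally, Section \ref{ss:disp} is a quantitative argument in the spirit of \cite{BP,Rem,Kot}.

\section{Summary of main results}\label{s:main}

Let $\sigma\neq0$ and consider
\begin{equation}\label{eq:gkdv}
\partial_tu+\partial_x\big(u_{xx}+3u^2+g(u)\big)=0,\qquad
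g(u):=\begin{cases}\sigma e^{-1/u}&\text{if }u>0,\\0&\text{if }u\le0.\end{cases}
\end{equation}
For $0<E_0<E_1$ and $E_2:=E_0+E_1$, the function
\[
\uu(x):=-2E_0\operatorname{sn}^2(\sqrt{E_1}\,x),\qquad\text{with elliptic modulus }\sqrt{E_0/E_1},
\]
is the profile of a wave of speed $-4E_2$, both for KdV and for \eqref{eq:gkdv}. We denote its period by $\Xi$. Up to translations and Galilean transformations, these are all the cnoidal waves. As in \cite{JNRZ,BdR}, we measure distances modulo phase modulations,
\[
d(u):=\inf_\gamma\ \big(\|u-\uu(\cdot+\gamma(\cdot))\|_{H^1(\R)}+\|\gamma'\|_{L^2(\R)}\big).
\]
Note that $d(u)\ge\sup u$. The solutions below are smooth and global, see Appendix \ref{app:cauchy}.

\begin{theorem}\label{thm:main}
There exists $\delta\in(0,1)$, depending only on $(\sigma,E_0,E_1)$, with the following property. Let $h\in C_c^\infty(\R)$ satisfy
\begin{equation}\label{eq:h}
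\int_\R h(x)\operatorname{dn}^2(\sqrt{E_1}\,x)\dif x>0 .
\end{equation}
There are $\varepsilon_h,C_h>0$ such that for every $\varepsilon\in(0,\varepsilon_h)$ the solution of \eqref{eq:gkdv} with $u(0)=\uu+\varepsilon h$ satisfies, at some time $t\le\exp(C_h/\varepsilon^2)$,
\[
\sup_x u(t,x)\ge\delta\qquad\text{or}\qquad d(u(t))>1 .
\]
In both cases $d(u(t))\ge\delta$.
\end{theorem}

\paragraph{Consequence for stability criteria.} When $\sigma=0$, the same data satisfy $d(u(t))\le C_h\varepsilon$ for all times \cite{BdR}. Hence no condition on the Taylor series of the Hamiltonian along the wave can both hold for a cnoidal wave of KdV and imply nonlinear stability, whatever norm is put on the initial perturbation, as long as it is finite on $C_c^\infty(\R)$. In particular, dispersive spectral stability, which holds here at least for small $E_0/E_1$ \cite[Theorem 1.1]{ARS}, does not imply nonlinear stability in any weighted Sobolev space.

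\paragraph{Growth law.} The proof follows a soliton with position $X(t)$ and inverse width $\kappa(t)$, where $\kappa(0)\asymp\varepsilon$. It raises the crests by about $2b\kappa^2$, for some constant $b>0$, so that $g(u)$ has size $\eta\approx\exp(-1/(2b\kappa^2))$. We show that $\kappa$ increases by an amount comparable to $\kappa^2\eta^2$ each time the soliton crosses a period (Proposition \ref{prop:growth}). Sections \ref{s:scat} and \ref{s:sol} set up the scattering theory and compute the growth rate. Section \ref{s:near} analyzes the solution near the soliton, assuming that the crests behind it stay low. Section \ref{s:behind} shows that they do, and concludes.

\begin{remark}
The flatness of $g$ is used in an essential way, and the theorem makes no claim about analytic fluxes. It is also essential that the crests be at height zero, since small perturbations of lower cnoidal waves never reach the support of $g$.
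\end{remark}

\paragraph{Notation.} Positive constants $C,c$, including those in exponents such as $\kappa^{-C}$, depend only on $(\sigma,E_0,E_1)$. Dependence on $h$ is absorbed by taking $\varepsilon$ small. We write $O(\kappa^\infty)$ for a quantity that is $O(\kappa^N)$ for all $N$, and $\tO(\eta^p)$ for one that is $O(\eta^{p'})$ for all $p'<p$. Thus $\kappa^{-C}$ and $\exp(C\kappa^{-3/2})$ are $\tO(1)$. We set $\jb z:=(1+|z|)^{1/2}$, $W(f_1,f_2):=f_1f_2'-f_1'f_2$, and $\cG(u):=\int_0^ug$.

\section{Scattering on the cnoidal wave}\label{s:scat}

\subsection{General setting}

From now on we work in the frame of the wave, where \eqref{eq:gkdv} reads
\[
u_t=-\partial_x\cE[u]-F,\qquad \cE[u]:=u_{xx}+3u^2+4E_2u+4E_0E_1,\qquad F:=\partial_xg(u),
\]
and $\cE[\uu]=0$. The Lax operator is $L=-\partial_x^2-u$. On solutions of $L\psi=\lambda\psi$, the second operator of the KdV Lax pair acts as $B=(4\lambda-2u-4E_2)\partial_x+u_x$.

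We recall some classical facts about the Lam\'e operator $-\partial_x^2-\uu$. Its spectrum is $\Sigma=[E_0,E_1]\cup[E_2,\infty)$. Put $P(\lambda)=\prod_j(\lambda-E_j)$ and $\mu=E_2+\uu/2$, and let $\bar\mu\in(E_1,E_2)$ be the mean of $\mu$. Then $\mu''=-2P'(\mu)$ and $\mu-E_0=E_1\operatorname{dn}^2(\sqrt{E_1}x)$. If ${\sf c},{\sf s}$ are the fundamental solutions normalized at $x=0$, the Floquet solutions are
\begin{equation}\label{eq:floquet}
e_\pm=\sqrt{E_2-\lambda}\;{\sf c}\mp\sqrt{(E_0-\lambda)(E_1-\lambda)}\;{\sf s},\qquad e_+e_-=\mu-\lambda,\qquad w:=W(e_+,e_-)=2\sqrt{-P}.
\end{equation}
The roots are holomorphic on $\C\setminus\Sigma$ and positive below $E_0$. In the gap, $e_\pm$ are real and $w<0$. We have $Be_\pm=\pm2we_\pm$. The functions $e^{\pm kx}e_\pm$ are periodic, where $k$ is holomorphic on $\C\setminus[E_0,\infty)$ and
\[
k(E_0)=0,\qquad k'=(\lambda-\bar\mu)/w,\qquad 0\le \Re k-\Re\sqrt{E_0-\lambda}\le C .
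\]
Values on $\Sigma$ are always limits from above. There $w$ is imaginary and $k=-ip$, with $p'\ge c/\jb\lambda$ and $p(E_1)=p(E_2)=\pi/\Xi$. On
\[
\cD:=\{\Re\sqrt{E_0-\lambda}\le1\}
\]
we have $|e_\pm|\le C\jb\lambda e^{\mp x\Re k}$.

For small $\kappa>0$, define $\lambda_0<E_0$ by $k(\lambda_0)=\kappa$, so that
\[
\lambda_0=E_0-b\kappa^2+O(\kappa^4),\qquad b:=P'(E_0)/(\bar\mu-E_0)^2 .
\]
The \emph{group velocity} and the \emph{soliton speed} are
\[
v(\lambda):=2\frac{{\rm d}w}{{\rm d}k}=-\frac{4P'(\lambda)}{\lambda-\bar\mu},\qquad V(\kappa):=\frac{2w(\lambda_0)}\kappa .
\]
We shall integrate on the parabolas $\cC_\beta:=\{E_0+(s+i\beta)^2;\ s\in\R\}$, $\beta>0$, which turn clockwise around $\Sigma$ as $s$ increases.

\begin{lemma}\label{lem:damp}
We have $v'\le-12$ on $\R\setminus\{\bar\mu\}$, $v\le V(0)$ on $\Sigma$, $V(0)>0$, and $V'(\kappa)\asymp\kappa$. There is $\vartheta\in(0,\sqrt{b/10}]$ such that, for small $\kappa$, $0<\beta\le2\vartheta\kappa$ and $V_1\ge V(\kappa/2)$,
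\[
\Re(4w-2V_1k)\le-c\beta\kappa^2\jb z^2\qquad\text{for } z\in\cC_\beta .
\]
\end{lemma}

\begin{proof}
The mean of $P'(\mu)$ is zero, so $P'(\bar\mu)<0$ by Jensen's inequality, and $v'=-12+4P'(\bar\mu)(\lambda-\bar\mu)^{-2}\le-12$. Moreover $v(E_2)<0<v(E_0)$, and $V(\kappa)$ is the average of $v$ over $k\in[0,\kappa]$. This gives the first claims.

Near the upper side of $\Sigma$, edges and infinity included, $w$ is locally a holomorphic function of $k$. It is imaginary for imaginary $k$ and has a bounded third derivative. Hence $\Re2w=\Re k\,(v+O((\Re k)^2))$, where $v$ is taken at the point of $\Sigma$ with the same $\Im k$. Near $E_0$ we have $\Re k\asymp\beta$, and we choose $\vartheta$ small. Near the rest of $\Sigma$ we have $v\le V(0)-c\jb z^2$. Near compact subsets of the gap, $\Re w\le-c$. The lower half-plane follows by symmetry.
\end{proof}

\subsection{The reflection coefficient}

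Assume that $u-\uu$ is a Schwartz function which decays at $+\infty$, with all its derivatives, faster than every exponential. We use the standard direct scattering theory for such potentials \cite{BET,EGT}.

Let $\psi,\psi^*$ solve $L\psi=\lambda\psi$ and be asymptotic to $e_+,e_-$ at $+\infty$. They are given by \eqref{eq:floquet}, with ${\sf c},{\sf s}$ replaced by real solutions that are entire in $\lambda$. The Weyl solution at $-\infty$ is normalized as $\chi=\psi^*+R\psi$. The Green function is then $\chi(x)\psi(x')/w$ for $x\le x'$, and we write $G=\chi\psi/w$ for its diagonal.

The coefficient $R$ is meromorphic on $\C\setminus\Sigma$ and bounded near $\Sigma$. It decays rapidly at infinity in $\cD$, and $|R|<1$ inside the bands. There are finitely many eigenvalues $\lambda_j$, and at each of them $R/w$ has principal part $a_j/(\lambda_j-\lambda)$, with $a_j=\|\psi(\cdot,\lambda_j)\|_{L^2}^{-2}$. On the bands $\psi^*=\pm\bar\psi$ and
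\begin{equation}\label{eq:bands}
G=\frac{i|\psi|^2}{|w|}(1+\rho),\quad\rho:=\frac{R\psi}{\psi^*},\qquad\text{whence}\qquad
\frac{|\chi|^2}{|w|}\le2\Im G,\quad \Re\frac{\bar R\chi^2}{w}=-(1-|R|^2)\Re G .
\end{equation}

If $u$ solves the equation, then $\zeta=\chi_t-B\chi-2w\chi$ satisfies $(L-\lambda)\zeta=-F\chi$, so that $\partial_xW(\chi,\zeta)=F\chi^2$. This Wronskian tends to zero at $-\infty$, and $\zeta\sim(R_t-4wR)e_+$ at $+\infty$. Therefore
\begin{equation}\label{eq:R}
R_t=4wR+S,\qquad S:=-\frac1w\int F\chi^2\dif x .
\end{equation}

Suppose that the lowest eigenvalue $\lambda_0$ lies outside $\cC_\beta$ and that the rest of the spectrum lies inside. Let $a=a_0$, and let $\varphi=\sqrt a\,\psi(\cdot,\lambda_0)$ be the ground state. For $f$ holomorphic off $\Sigma$ and of polynomial growth, set
\[
\cM[f]:=\frac1{2\pi i}\int_{\cC_\beta}\frac{R(z)f(z)}{w(z)}\dif z,\qquad
K_\pm(z,\lambda):=\frac{W(e_+(z),e_\pm(\lambda))}{z-\lambda}.
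\]
We often omit the variable $x$. Note that $K_+(z,\lambda)=-\int_x^\infty e_+(z)e_+(\lambda)$.

\begin{lemma}
For $\lambda\in\cD$, and with $\lambda$ outside $\cC_\beta$ in \eqref{eq:M-},
\begin{align}
\psi(\lambda)&=e_+(\lambda)+a\psi(\lambda_0)K_+(\lambda_0,\lambda)+\cM[\psi K_+(\cdot,\lambda)],\label{eq:M+}\\
\chi(\lambda)&=e_-(\lambda)+a\psi(\lambda_0)K_-(\lambda_0,\lambda)+\cM[\psi K_-(\cdot,\lambda)],\label{eq:M-}\\
\tfrac18\cE[u]&=w(\lambda_0)\varphi^2+\cM[w\psi^2].\label{eq:DT}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and $y=e_\pm(\cdot,\lambda)$. Consider the function of $z$ equal to
\[
\big(\chi(z)W(e_+(z),y)-\psi(z)W(e_-(z),y)\big)/w(z)
\]
outside $\cC_\beta$, and to the same expression with $\psi^*$ instead of $\chi$ inside. The latter is even in both roots in \eqref{eq:floquet}, so it is holomorphic across $\Sigma$. By the high energy asymptotics of Jost solutions, our function tends to $y(x)$ at infinity. Its jump is $R\psi W(e_+,y)/w$, and its only pole is $\lambda_0$. Cauchy's formula at $z=\lambda$ gives \eqref{eq:M+} and \eqref{eq:M-}.

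The same argument applied to $\psi\chi$ and $\psi\psi^*$ shows that $wG(\lambda)$ is the sum of an affine function, of $w(\lambda_0)\varphi^2/(\lambda_0-\lambda)$, and of $\cM[w\psi^2/(\cdot-\lambda)]$. The usual expansion of $G$ as $\lambda\to-\infty$ reads
\[
wG=E_2-\lambda+\tfrac12u-\cE[u]/(8\lambda)+o(1/\lambda).
\]
Comparing the coefficients of $1/\lambda$ gives \eqref{eq:DT}.
\end{proof}

The next bound holds at every point of the line. Let $\xi=\xi(x,\lambda):=\pi^{-1}\arg G(\lambda+i0)\in[0,1]$, and
\[
\Sigma_\kappa:=\{\lambda\in\Sigma;\ \lambda\le\kappa^{-27},\ \min_j|\lambda-E_j|\ge\kappa^3\},\qquad
\omega(\lambda):=\frac{2\Lambda^2}{(\lambda+\Lambda)(\lambda+2\Lambda)},\quad\Lambda:=\kappa^{-12}.
\]
By \eqref{eq:bands}, $\xi-\frac12=\pi^{-1}\arg(1+\rho)$ on the bands, so that $|\xi-\frac12|\le|R|/2$ there.

\begin{lemma}
If $d(u)\le1$ and $\kappa=k(\lambda_0)$ is small, then for all $x$
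\begin{equation}\label{eq:trace}
u(x)\le2\int_{\lambda_0}^{E_0}\xi\dif\lambda+2\int_{\Sigma_\kappa}(\xi-\tfrac12)\,\omega\dif\lambda+C\kappa^3 .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded in $C^{1/2}$, we have $2\sqrt\Lambda\,G(-\Lambda)=1+u(x)/(2\Lambda)+O(\Lambda^{-5/4})$. We compare $G$ with $G_0=(E_2-\lambda)/w$, which corresponds to $\uu$ at a crest. Its function $\xi_0$ equals $0$ below $E_0$, $\frac12$ on $\Sigma$, and $1$ in the gap. The exponential representation of Herglotz functions, used at $-\Lambda$ and $-2\Lambda$, gives
\[
u(x)=2\int(\xi-\xi_0)\,\omega\dif\lambda+O(\Lambda^{-1/4}).
\]
The gap contributes a nonpositive term, $\Sigma\setminus\Sigma_\kappa$ contributes $O(\kappa^3)$, and $\omega\le1$ above $\lambda_0>0$.
\end{proof}

\section{Solitons and their radiation}\label{s:sol}

\subsection{Solitons on the cnoidal wave}

We parametrize $(\lambda_0,a)$ by $(\kappa,X)$, where
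\begin{equation}\label{eq:X}
\kappa=k(\lambda_0),\qquad a=2\kappa e^{2\kappa X}/(\bar\mu-E_0).
\end{equation}
With $e=e_+(\cdot,\lambda_0)$ and $\tau=1+a\int_x^\infty e^2$, the soliton is $U=U_{\kappa,X}:=\uu+2(\log\tau)_{xx}$. It solves KdV when $X'=V(\kappa)$ \cite{KuM,GSv}. Its ground state and Weyl solutions are
\[
\varphi^U=\sqrt a\,\frac e\tau,\qquad \psi^U=e_++\frac{ae}\tau K_+(\lambda_0,\cdot),\qquad\chi^U=e_-+\frac{ae}\tau K_-(\lambda_0,\cdot).
\]
They solve \eqref{eq:M+}--\eqref{eq:M-} with $\cM=0$. The product $\psi^U\chi^U$ is rational in $\lambda$, and its expansion at infinity gives
\begin{equation}\label{eq:prod}
\psi^U\chi^U=E_2-\lambda+\frac U2+\frac{\cE[U]}{8(\lambda_0-\lambda)},\qquad\cE[U]=8w(\lambda_0)(\varphi^U)^2 .
\end{equation}
The functions $U$, $e^{kx}\psi^U$ and $e^{-kx}\chi^U$ are invariant under $(x,X)\mapsto(x+\Xi,X+\Xi)$. We define
\[
\eta(\kappa):=\exp(-1/U_{\max}),\qquad U_{\max}:=\sup_{x,X}U .
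\]

\begin{lemma}\label{lem:shape}
The ratio $U_{\max}/\kappa^2$ is smooth near $\kappa=0$, where it equals $2b$, and $U\le C\kappa^2\operatorname{sech}^2\kappa(x-X)$. We have $g(U)=\sum_{l\in\Z}g_0(x-l\Xi,X-l\Xi)$, with $g_0$ supported in $|x|\le C\kappa$. There is a function $x_c(X)$, which is $O(\kappa)$ with all its derivatives, such that
\[
(y,X)\mapsto\eta^{-1}g_0(x_c(X)+\kappa^2y,X)
\]
converges to a nonzero Gaussian as $\kappa\to0$. This function and each of its $X$-derivatives are $O(e^{-c(y^2+X^2)})$, uniformly in $\kappa$.
\end{lemma}

The proof is given in Appendix \ref{app:shape}.

\subsection{The golden rule}

Let $F^U=\partial_xg(U)$ and $S^U(z;X)=-w^{-1}\int F^U(\chi^U)^2\dif x$. The response of \eqref{eq:R} to a soliton in uniform motion is
\[
R^1(z;X):=\int_0^\infty e^{4ws}S^U(z;X-Vs)\dif s .
\]
By Lemma \ref{lem:damp}, it is holomorphic off $\Sigma$ inside $\cC_{2\vartheta\kappa}$. We denote by $\cM^1_{\kappa,X}$ the functional $\cM$ built on $R^1$. As we shall see, the energy radiated over one period is
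\[
\Gamma(\kappa):=\frac1V\int_0^\Xi\cM^1_{\kappa,X}\Big[w\int F^U(\psi^U)^2\dif x\Big]\dif X .
\]

Define $\alpha(\lambda,\kappa)$ by $i\alpha=4w\Xi/V-2k\Xi$. On the bands $\alpha$ is real and $\partial_\lambda\alpha=2\Xi p'(1-v/V)>0$. It equals $0$ at $E_0$, and $2\pi$ at $E_1$ and $E_2$. The \emph{resonances} $\alpha\in2\pi\Z$ inside the bands are thus the points $\Lambda_n(\kappa)\asymp n^{2/3}$ where $\alpha=2\pi n$, $n\ge2$. They all lie in the unbounded band, and this is what fixes the sign of $\Gamma$. On that band we set
\[
A(\lambda,\kappa):=\frac1{Vw}\iint_{\R^2}e^{-4wX/V}g_0\;\partial_x(\chi^U)^2\dif x\dif X .
\]
Splitting $g(U)$ into its crests and translating each of them to the origin, we get
\begin{equation}\label{eq:unfold}
\frac1V\int_0^\Xi e^{-4wX/V}S^U\dif X=\frac1{Vw}\iint_{\R^2}e^{i\alpha\lfloor X/\Xi\rfloor}e^{-4wX/V}g_0\;\partial_x(\chi^U)^2\dif x\dif X ,
\end{equation}
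which equals $A$ at a resonance.

\begin{proposition}\label{prop:golden}
For $\lambda\ge E_2+c$ and all $N$, we have $|A|\le C_N\kappa^2\eta\jb\lambda^{-N}$. Moreover
\[
\Gamma(\kappa)=\sum_{n\ge2}\frac{|w|\,|A|^2}{\partial_\lambda\alpha}\Big|_{\lambda=\Lambda_n}\asymp\kappa^4\eta^2 .
\]
\end{proposition}

\begin{proof}
In $A$, substitute $x=x_c+\kappa^2y$ and integrate by parts in $X$. Each step gains $|w|^{-1}\asymp\jb\lambda^{-3}$ and, by Lemma \ref{lem:shape}, loses at most $C\jb\lambda$. This proves the bound. Next, $\chi^U\to e_-$ as $\kappa\to0$, and $\partial_x(e_-^2)(0)=w$. So $A/(\kappa^2\eta)$ converges, locally uniformly, to the Fourier transform of a Gaussian, which does not vanish at $\Lambda_2(0)$. It remains to prove the formula for $\Gamma$.

Expand the periodic functions
\[
e^{-2kX}\!\int F^U(\chi^U)^2\dif x=\sum_n A_n^-e^{2\pi inX/\Xi},\qquad e^{2kX}\!\int F^U(\psi^U)^2\dif x=\sum_n A_n^+e^{-2\pi inX/\Xi}.
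\]
Since $F^U$ is smooth and compactly supported, the $A_n^\pm$ decay rapidly in $(n,z)$. With $T=\Xi/V$, a direct computation gives
\[
\Gamma=\frac1{2\pi i}\int_{\cC_\beta}Q\dif z,\qquad Q:=\frac1V\int_0^\Xi\! R^1\!\int F^U(\psi^U)^2\dif x\dif X=T^2\sum_n\frac{A_n^-A_n^+}{iw\,(\alpha-2\pi n)} .
\]
As $Q(\bar z)=\overline{Q(z)}$, we have $\Gamma=\pi^{-1}\Im\int Q$ over the upper half of $\cC_\beta$, which we push down to the real axis. The function $Q$ is real off $\Sigma$. It is also real on the bands, where $A_n^-=\overline{A_n^+}$.

At an edge, $w(\alpha-2\pi n)$ has a simple zero for one value of $n$. There $\psi^U=\pm\chi^U$, so $A_n^+$ is the mean value of $\pm\int F^U\psi^U\chi^U$. By \eqref{eq:prod}, this integral is a multiple of $\partial_X\int\cG(U)$, whose mean is zero. Thus $Q=O(|z-E_j|^{-1/2})$ and the edges do not contribute.

We are left with $-i\pi$ times the residues at the points $\Lambda_n$. There $iw=-|w|$, and $TA_n^-=-wA$ by \eqref{eq:unfold}. This gives the formula.
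\end{proof}

\section{Dynamics near the soliton}\label{s:near}

\subsection{Initial data and bootstrap assumptions}

Let $u(0)=\uu+\varepsilon h$, let $R_0$ be its reflection coefficient, and let $\psi_-$ be the solution equal to $e_-$ near $-\infty$. Then
\[
W_0:=W(\psi,\psi_-)=w-\varepsilon\!\int he_+\psi_-,\qquad R_0W_0=\varepsilon\!\int he_-\psi_-,\qquad 1-|R_0|^2=|w/W_0|^2\ \text{ on }\Sigma .
\]
Both integrals are analytic in $(\varepsilon,k)$ near $(0,0)$, where they equal $\int h(\mu-E_0)$. This is positive by \eqref{eq:h}. Hence, for small $\varepsilon$, there is exactly one eigenvalue below $E_0$. Its parameters \eqref{eq:X} satisfy $\kappa_0\sim c_h\varepsilon$ with $c_h>0$, and $e^{2\kappa_0X(0)}\to\frac12$. Since $h$ is smooth, these formulas also give
\begin{equation}\label{eq:R0}
|R_0|\le\kappa_0^{-1}\jb z^{-3}\ \text{ on }\cC_{\vartheta\kappa_0},\qquad|R_0|\le\kappa_0^{9/10}\jb\lambda^{-3}|w|^{-1}\ \text{ on }\Sigma .
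\end{equation}
For $\kappa\ge\kappa_0/2$, they give $1-|R_0|\ge\kappa^C$ and $|\partial_\lambda R_0|\le\kappa^{-C}$ on $\Sigma_\kappa$.

Let $\kappa(t),X(t)$ be the parameters of the lowest eigenvalue of $L(t)$, and put
\[
Z:=X+\kappa^{-3/2},\qquad T_0:=\kappa_0^{-N_0}.
\]
The large constant $N_0$ is fixed in Section \ref{ss:disp}. Then $\kappa_*$ is chosen small, and finally $\varepsilon$. Until Section \ref{ss:end}, we work on a time interval starting at $0$ on which the following hold.
\begin{itemize}
\item[\bf(H0)] $d(u)\le1$ and $\kappa\le\kappa_*$.
\item[\bf(H1)] The only spectrum of $L$ below $E_0-(0.9\,\vartheta\kappa)^2$ is $\lambda_0$, and $\kappa(s)\le\kappa(t)+\kappa(t)^2$ for $s\le t$.
\item[\bf(H2)] $|u-\uu|\le\exp(-(\kappa^{-1}+x-Z)^{1/4})$ for $x\ge Z$.
\item[\bf(H3)] $u\le\kappa^{2/3}$. If $t\ge T_0$, then $u\le2b\kappa^2+\kappa^{9/4}$. If $t\ge2T_0$, then $u\le b\kappa^2/5$ for $x\le X-\kappa^{-3/2}$.
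\end{itemize}
By {\bf(H1)}, $\eta(\kappa(s))=\tO(\eta(\kappa(t)))$ for $s\le t$. By local smoothing (Appendix \ref{app:cauchy}), for $t\ge1$,
\begin{equation}\label{eq:smooth}
|\partial_x^ju|\le C_j\kappa^{-C_j}\qquad\text{in the \emph{near zone} }|x-X|\le3\kappa^{-3/2}.
\end{equation}

\paragraph{Size of the forcing.} By {\bf(H0)}, $u$ is bounded in $L^\infty$, $u_+$ in $L^2$, and $u_x$ in $L^2+L^\infty$. Hence the integral of $|F|$ over $\{u\le s\}$ is at most $Cs^{-4}e^{-1/s}$ for small $s$. With $C_1=2\sup_\cD\Re k$, assumptions {\bf(H2)} and {\bf(H3)} give
\begin{equation}\label{eq:force}
\|F\|_*:=\int|F|e^{C_1(x-Z)_+}\dif x\le\exp(-\kappa^{-3/5}),\qquad\text{and}\qquad \|F\|_*=\tO(\eta)\ \text{ if }t\ge T_0 .
\end{equation}
Let $\varpi$ be a smooth cutoff function of $\kappa^{3/2}(x-X)$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Write $F=\Fn+\Ff$ with $\Fn=\partial_x(\varpi g(u))$. Then $\|\Ff\|_*=\tO(\eta^{10})$ for $t\ge2T_0$. By Lemma \ref{lem:shape}, the same is true with $U$ in place of $u$.

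\paragraph{Size of the source.} Let $z$ belong to $\cC_\beta$ with $0.95\,\vartheta\kappa\le\beta\le2\vartheta\kappa$, or to the circle $\cC^0:=\{|z-\lambda_0|=b\kappa^2/2\}$. By {\bf(H1)}, $z$ is at distance at least $c\kappa^2$ from the spectrum. The resolvent identity with $-\partial_x^2+E_0$ then bounds the Green function by $\kappa^{-C}/\jb z$. By {\bf(H2)} and the Volterra equation for $\psi$,
\begin{equation}\label{eq:volt}
\psi=e_++O(\kappa^\infty)\jb z e^{-x\Re k}\qquad\text{for }x\ge Z,\ z\in\cD .
\end{equation}
So each period to the right of $Z$ contains a point $x'$ where $|\psi|\ge c\jb ze^{-x'\Re k}$. Dividing the Green function by $\psi(x')/w$, we find $|\chi(x)|\le\kappa^{-C}\jb ze^{\max(x,Z)\Re k}$, and thus
\begin{equation}\label{eq:source}
|S(z)|\le\kappa^{-C}\|F\|_*\jb z^{-1}e^{2Z\Re k}.
\end{equation}

\paragraph{Modulation equations.} First order perturbation theory, and the residue of \eqref{eq:R} multiplied by $e^{-2kX}/(kw)$, give
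\begin{equation}\label{eq:mod}
\lambda_0'=\int F\varphi^2\dif x,\qquad X'-V(\kappa)=\frac{\bar\mu-E_0}{8\pi i\kappa}\int_{\cC^0}\frac{Se^{-2kX}}{kw}\dif z ,
\end{equation}
with $\cC^0$ oriented clockwise. Since $\Re k\le C\kappa$ on $\cC^0$, the quantity $|\kappa'|+|X'-V|$ is $O(\kappa^\infty)$ at all times, and $\tO(\eta)$ for $t\ge T_0$. In particular $\kappa=\kappa_0+O(\kappa_0^\infty)$ up to time $3T_0$, and $Z'(t)\ge V(\kappa(s)/2)$ for $s\le t$.

\subsection{Approximation by a soliton}

By \eqref{eq:R} and {\bf(H1)}, we have the Duhamel formula
\begin{equation}\label{eq:duh}
\cM_t[f]=\cM_0[e^{4wt}f]+\frac1{2\pi i}\int_0^t\!\int_{\cC_{\vartheta\kappa(s)}}e^{4w(t-s)}S(z,s)\frac{f(z)}{w(z)}\dif z\dif s .
\end{equation}
Each time $s$ has its own contour, which is what allows $\kappa$ to change by a large factor. Formula \eqref{eq:duh} represents $\cM_t$ by a complex measure on a union of parabolas. We define the \emph{size at $x$} of such a measure $\nu$, and a norm on functions of $\lambda$, by
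\[
|\nu|_x:=\int\jb z^3(\Re k)^{-2}e^{-2x\Re k}\dif|\nu|(z),\qquad\|f\|_x:=\sup_{\cD}\ |f|\,e^{x\Re k}/\jb\lambda .
\]
From Lemma \ref{lem:damp}, \eqref{eq:R0} and \eqref{eq:source}, we obtain after integrating in $z$ that
\begin{equation}\label{eq:size}
|\cM_t|_{Z+y}\le e^{Cy_-}\Big(e^{-c(\kappa_0^{-1/2}+\kappa_0y_++\kappa_0^3t)}+\int_0^t\frac{\|F(s)\|_*}{\kappa(s)^{C}}\,\frac{e^{-c\kappa(s)y_+-c\kappa(s)^3(t-s)}}{\sqrt{t-s}}\dif s\Big).
\end{equation}

Given a time $t$, we denote by $t'$ the time at which $X(t')=X(t)+\Xi$. We write $\Delta$ for the difference between values at $(t',x+\Xi)$ and at $(t,x)$.

\begin{proposition}\label{prop:front}
\begin{itemize}
\item[\rm(a)] For $x\ge Z$, $|u-\uu|\le C\exp(-c(\kappa^{-1}+x-Z)^{1/3})$.
\item[\rm(b)] Let $t\ge2T_0$. Then $\|\psi-\psi^U\|_x=\tO(\eta)$ for $x\ge X-3\kappa^{-3/2}$. In the near zone, $u-U$ and its derivatives are $\tO(\eta)$. So is $e^{-kx}(\chi-\chi^U)/\jb\lambda$, on $\cC^0$ and on $\cC_\beta$ for $1.05\,\vartheta\kappa\le\beta\le2\vartheta\kappa$.
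\item[\rm(c)] Let $t\ge3T_0$. Then $\cM_t-\cM^1_{\kappa,X}$ is represented by a measure on the parabolas with $\beta\le1.1\,\vartheta\kappa$, whose size is $\tO(\eta^2)$ in the near zone. In that zone, $\Delta(e^{kx}\psi)/\jb\lambda$ on $\cD$, $\Delta(e^{-kx}\chi)$ on $\cC^0$, and $\Delta\partial_x^ju$ are $\tO(1)(\eta^2+|\Delta\kappa|)$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $\cT f:=f+a\tau^{-1}f(\lambda_0)K_+(\lambda_0,\cdot)$. Equation \eqref{eq:M+} is equivalent to
\begin{equation}\label{eq:fix}
\psi=\psi^U+\cT\cM_t[\psi K_+].
\end{equation}
Since $\|K_+(z,\cdot)\|_x\le C\jb ze^{-x\Re k(z)}/\Re k(z)$, the operator $\cT$ is bounded for $\|\cdot\|_x$, uniformly in $(x,\kappa,X)$, and $f\mapsto\cM_t[fK_+]$ has norm at most $C|\cM_t|_x$. Hence $\|\psi-\psi^U\|_x\le C|\cM_t|_x$ whenever the right-hand side is small. We recover $u$ as $-\lambda-\psi_{xx}/\psi$ at $\lambda=E_0-1$, where $e^{kx}\psi^U\ge c$.

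\paragraph{Proof of (a).} For $y\ge0$ we have $\kappa(s)^{-1/2}+\kappa(s)y\ge c(\kappa(t)^{-1}+y)^{1/3}$. By \eqref{eq:force} and \eqref{eq:size}, $|\cM_t|_{Z+y}\le C\exp(-c(\kappa^{-1}+y)^{1/3})$. The same bound holds for $\|\psi^U-e_+\|_{Z+y}$. As $e^{kx}\psi$ is bounded in $C^{2,1/2}$ at $\lambda=E_0-1$, interpolation gives (a).

\paragraph{Proof of (b).} For $t\ge2T_0$, the initial term and the times $s\le T_0$ in \eqref{eq:size} carry the factor $e^{-c\kappa_0^3T_0}$, which is smaller than any power of $\eta$. So $|\cM_t|_x=\tO(\eta)$ for $x\ge X-3\kappa^{-3/2}$. This gives the bound on $\psi$, and interpolation with \eqref{eq:smooth} gives the bound on $u$. The bound on $\chi$ follows from \eqref{eq:M-}. Indeed, for the stated $\lambda$ and for $z$ on the contours of \eqref{eq:duh}, we have $|z-\lambda|\ge c\kappa^2(\jb z+\jb\lambda)$, so that $|K_-|\le\kappa^{-C}\jb z\jb\lambda e^{x\Re(k(\lambda)-k(z))}$.

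\paragraph{Proof of (c).} Write $\kappa=\kappa(t)$. The initial term and the times $s\le t-\kappa^{-10}$ contribute $\tO(\eta^2)$ to \eqref{eq:size}. We have just seen this for $s\le T_0$. For later $s$, it follows from the damping if $\kappa(s)\ge\kappa/2$, and from $\|F(s)\|_*=\tO(\eta(\kappa(s)))$ otherwise.

For the remaining times, we move the contour to $\cC_{1.1\vartheta\kappa}$. By (b) and the bound on $\Ff$, replacing $S$ by $S^U$ makes an error $\tO(\eta^2)\jb z^{-1}e^{2X(s)\Re k}$. By \eqref{eq:mod}, so does replacing $(\kappa(s),X(s))$ by $(\kappa,X(t)-V(\kappa)(t-s))$ in $S^U$. What is left is $\cM^1_{\kappa,X}$, up to a tail that the damping makes negligible.

Now \eqref{eq:fix} gives $\psi=\psi^U+\cT\cM^1_{\kappa,X}[\psi^UK_+]+\tO(\eta^2)$ in the norm $\|\cdot\|_x$. After multiplication by $e^{kx}$, the explicit terms are invariant under $(x,X)\mapsto(x+\Xi,X+\Xi)$, and Lipschitz in $\kappa$ with constant $\tO(1)$. This bounds $\Delta(e^{kx}\psi)$. We pass to $\chi$ and $u$ as in (b).
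\end{proof}

\subsection{Growth of the soliton}

\begin{proposition}\label{prop:growth}
For $t\ge3T_0$, we have $\kappa(t')-\kappa(t)\asymp\kappa^2\eta^2$.
\end{proposition}

\begin{proof}
Let $\Phi(\kappa):=\int_{\lambda_0}^{E_0}w\dif\lambda$, so that $\Phi'\asymp\kappa^2$. We integrate \eqref{eq:DT} against $\Fn$. By the equation, $\int\Fn\cE[u]=\int\varpi g(u)(u_t+\partial_xg(u))$. Using \eqref{eq:mod}, we get
\[
\frac{{\rm d}}{{\rm d}t}\Big(\Phi(\kappa)+\frac18\int\varpi\cG(u)\dif x\Big)=\cM_t\Big[w\int\Fn\psi^2\dif x\Big]+\tO(\eta^{10}).
\]
Set $q=\varpi g(u)$. The equation $(\psi^2)'''+4(u+z)(\psi^2)'+2u_x\psi^2=0$ gives
\[
\int q_x\psi^2\dif x=-\frac1{4z}\int(q_{xxx}+4uq_x+2u_xq)\,\psi^2\dif x ,
\]
which we use for large $z$. The argument of $\cM_t$ is therefore $\tO(\eta)\jb z^3e^{-2X\Re k}$. It differs from its counterpart for $U$ by $\tO(\eta^2)\jb z^3e^{-2X\Re k}$. By Proposition \ref{prop:front}(c), integration from $t$ to $t'$ yields
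\[
\Delta\Phi=\Gamma(\kappa)+\tO(\eta)\,(\eta^2+|\Delta\kappa|).
\]
We conclude with Proposition \ref{prop:golden}.
\end{proof}

Let $t_j\ge3T_0$ be the times at which $X=j\Xi$, and write $\kappa_j,\eta_j$ for the values at $t_j$. Comparing sums with integrals in $\kappa$, we see that for each $r>2$
\begin{equation}\label{eq:sum}
\sum_{t_j\le t}\eta_j^{\,r}=O(\kappa(t)^\infty).
\end{equation}

\subsection{No second soliton}

\begin{proposition}\label{prop:second}
The only spectrum of $L$ below $E_0-(0.85\,\vartheta\kappa)^2$ is $\lambda_0$.
\end{proposition}

\begin{proof}
Let $\lambda_1\le E_0$ be the second min-max value of $L$. It equals $E_0$ at $t=0$. When $\lambda_1<E_0$ it is a simple eigenvalue, with a uniformly bounded normalized eigenfunction $\varphi_1$, and $\lambda_1'=\int F\varphi_1^2$. So it moves by $O(\kappa_0^\infty)$ before time $3T_0$. By \eqref{eq:sum} and {\bf(H1)}, it suffices to prove that $\lambda_1'=\tO(\eta^{27/11})$ whenever $t\ge3T_0$ and $\lambda_1\le E_0-(0.8\,\vartheta\kappa)^2$.

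Let $x_0\in\Xi\Z$ be nearest to $X$. We test $\cM_t$ with
\[
f=e^{-2kx_0+4wD},\qquad\text{where}\quad4D\,w\big(E_0-(1.1\,\vartheta\kappa)^2\big)=2\log(1/\eta).
\]
This function is single valued off $\Sigma$, positive on $\R\setminus\Sigma$, and of modulus one on $\Sigma$.

At $z=E_0+(s+i\beta)^2$ with $s\ge0$, we have $w=2(\beta-is)\varkappa$, where $\varkappa=\sqrt{(E_1-z)(E_2-z)}$. Here $\Im\varkappa\le0$, and $\Re\varkappa\le\varkappa(E_0)+o(1)$ as $\beta\to0$. Hence $\Re w\le(1+o(1))\,w(E_0-\beta^2)$ on $\cC_\beta$, and Proposition \ref{prop:front}(c) gives $(\cM_t-\cM^1_{\kappa,X})[f]=\tO(1)$. In $\cM^1_{\kappa,X}[f]$ we may move the contour to $\cC_{\kappa^{10}}$, where $e^{4wD}$ is bounded because $D=O(\kappa^{-3})$. Thus $\cM_t[f]=\tO(1)$.

On the other hand, collapsing the contour onto the real axis gives $\cM_t[f]=\sum_{j\ge1}a_jf(\lambda_j)+O(1)$, because $|R|\le1$ and $1/w$ is integrable on $\Sigma$. All terms in the sum are positive. Therefore
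\[
a_1e^{-2k(\lambda_1)x_0}=\tO(1)\,e^{-4Dw(\lambda_1)}=\tO(\eta^{16/11}).
\]
So $\varphi_1^2=a_1\psi(\lambda_1)^2=\tO(\eta^{16/11})$ in the near zone, and the bound on $\lambda_1'$ follows.
\end{proof}

\section{Dynamics behind the soliton}\label{s:behind}

We now estimate the band integral in \eqref{eq:trace}. We fix $t$ and write $\kappa=\kappa(t)$. Before time $3T_0$ we redefine $\Fn=0$ and $\Ff=F$. By \eqref{eq:force} and \eqref{eq:sum},
\begin{equation}\label{eq:far}
\int_0^t\|\Ff\|_{L^1}\dif s=O(\kappa^\infty).
\end{equation}

\subsection{Passage through resonances}

On the bands, \eqref{eq:R} reads
\begin{equation}\label{eq:ric}
R_t=4wR-\frac1w\int\Fn(\psi^*+R\psi)^2\dif x+\Sf,\qquad\Sf:=-\frac1w\int\Ff\chi^2\dif x .
\end{equation}
Recall that $w$ is imaginary and $\psi^*=\pm\bar\psi$. So, if we regard $\psi$ as given and drop $\Sf$, the flow $\fm_t$ of this Riccati equation is an automorphism of the unit disk.

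With $C_2$ large, define the resonant set
\[
\cR:=\bigcup_{n\ge2}\big\{|\lambda-\Lambda_n(0)|\le C_2\kappa^2\Lambda_n(0)\big\},\qquad\text{so that}\quad\int_\cR\jb\lambda^{-6}\dif\lambda\le C\kappa^2 .
\]
Let $\|\alpha\|$ denote the distance from $\alpha$ to $2\pi\Z$. On $\Sigma_\kappa\setminus\cR$ we have $\|\alpha(\lambda,\kappa_j)\|\ge\kappa^C$ for all $t_j\le t$.

\begin{proposition}\label{prop:LZ}
On $\Sigma_\kappa\cap\cR$, we have $|\fm_t(0)|\le C\kappa^{1/2}\jb\lambda^{-6}+O(\kappa^\infty)$. On $\Sigma_\kappa\setminus\cR$, uniformly for $|r|\le1$,
\[
\fm_t(r)=e^{4wt+i\Theta}r+O(\kappa^\infty),\qquad\text{with }\Theta\text{ real and }\ \partial_\lambda\Theta=t\,O(\kappa^\infty).
\]
\end{proposition}

\begin{proof}
Before time $3T_0$ the flow is the rotation $e^{4wt}$. Incomplete periods add an error $\tO(\eta)$. So it suffices to study the maps from $t_j$ to $t_{j+1}$. Note that powers of $\kappa^{-1}$, and hence of $\jb\lambda$, are $\tO(1)$ with respect to each $\eta_j$.

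\paragraph{Step 1. The period map.} In terms of $r_j=R(t_j)e^{-2kj\Xi}$, this map is
\[
M_j(r)=e^{i\alpha_j}\frac{r+B_j}{1+\bar B_jr},\qquad\alpha_j=\alpha(\lambda,\kappa_j)+\tilde\alpha_j .
\]
Take $X$ as the time variable and factor out the rotation $e^{4w(X-j\Xi)/V(\kappa_j)}$. The remaining coefficients are $\tO(\eta_j)$. So are their $\lambda$-derivatives, as we see by differentiating \eqref{eq:fix}. By Propositions \ref{prop:front}(c) and \ref{prop:growth}, and by \eqref{eq:mod}, the differences $\Delta\Fn$, $\Delta\kappa'$ and $\Delta(X'-V)$ are $\tO(\eta_j^3)$. Hence the coefficients change by $\tO(\eta_j^3)$ from one period to the next, and
\[
\tilde\alpha_j,\ B_j,\ \partial_\lambda\tilde\alpha_j,\ \partial_\lambda B_j=\tO(\eta_j),\qquad\tilde\alpha_{j+1}-\tilde\alpha_j,\ B_{j+1}-B_j=\tO(\eta_j^3).
\]
Up to $\tO(\eta_j^2)$, $B_j$ is given by \eqref{eq:unfold}. On $\cR$, Propositions \ref{prop:golden} and \ref{prop:growth} and $V'\asymp\kappa$ thus give
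\begin{equation}\label{eq:Bj}
|B_j|\le C\kappa_j^2\eta_j\jb\lambda^{-9}+\tO(\eta_j)(\|\alpha_j\|+\eta_j),\qquad\alpha_j-\alpha_{j+1}\asymp|w|\kappa_j^3\eta_j^2 .
\end{equation}

\paragraph{Step 2. Away from resonances.} The point $z_j=B_je^{i\alpha_j}/(1-e^{i\alpha_j})$ is an approximate fixed point of $M_j$. If $\|\alpha_j\|\ge\eta_j^{1/10}$, then
\[
|M_j(z_j)-z_{j+1}|=\tO(\eta_j^{14/5}),
\]
and these errors add up to $O(\kappa^\infty)$ by \eqref{eq:sum}. Off $\cR$ this applies to every $j$. In the coordinates $(r_j-z_j)/(1-\bar z_jr_j)$, each $M_j$ is then a rotation, up to the same error. Its angle is $\alpha(\lambda,\kappa_j)+\tO(\eta_j)$ in the $C^1$ sense in $\lambda$. Since $t_{j+1}-t_j=\Xi/V(\kappa_j)+\tO(\eta_j)$ and there are at most $Ct$ steps, the second claim follows.

\paragraph{Step 3. Crossing a resonance.} Let $\lambda\in\cR$, and suppose that $|\alpha_l-2\pi n|\le\eta_l^{1/10}$ for some $n$ and $l$. Take the largest such $l$, and consider the run of indices $j$ with $|\alpha_j-2\pi n|\le2\eta_l^{1/10}$. Along it $\kappa_j=\kappa_l+\tO(\eta_l^{1/10})$, so $\eta_j\asymp\eta_l$. Put
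\[
B_*=\kappa_l^2\eta_l\jb\lambda^{-9},\qquad d_*=|w|^{1/2}\kappa_l^{3/2}\eta_l .
\]
On this run, multiply $z_j$ by a smooth function of $\|\alpha_j\|/d_*$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. By \eqref{eq:Bj}, we have $|z_j|\le CB_*/d_*+\tO(\eta_l)$ and
\[
|M_j(z_j)-z_{j+1}|\le\frac{CB_*d_*^2}{(\|\alpha_j\|+d_*)^2}+\frac{\tO(\eta_l^3)}{\|\alpha_j\|+d_*}.
\]
The angles $\alpha_j$ decrease by steps comparable to $d_*^2$. The sum over the run is therefore at most $CB_*/d_*+\tO(\eta_l)$, and $B_*/d_*\le C\kappa^{1/2}\jb\lambda^{-9}$. There are at most $C\jb\lambda^3$ runs, and Step 2 covers all other indices. Since each $M_j$ is an isometry of the hyperbolic metric, which is comparable to the Euclidean one near $0$, the errors simply add up. This proves the first claim.
\end{proof}

\begin{lemma}\label{lem:bad}
There is a set $\cB\subset\Sigma_\kappa$ of measure $O(\kappa^\infty)$ outside which $R=\fm_t(R_0)+O(\kappa^\infty)$. If $I$ is an interval of length $\kappa^5$ whose concentric double lies in $\Sigma_\kappa$, then
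\[
\int_{\cB\cap I}|\log(1-|R|^2)|\dif\lambda=O(\kappa^\infty).
\]
\end{lemma}

\begin{proof}
The previous proof shows that $\fm_s(0)$ is small on $\Sigma_\kappa$ for all $s\le t$. Hence $\hat R=\fm_s^{-1}(R)$ satisfies $|\partial_s\hat R|\le2|\Sf|$. The spectral measure $m_x$ of $L$ at any point $x$ satisfies $\int\jb\lambda^{-2}\dif m_x\le C$. So \eqref{eq:bands} and \eqref{eq:far} give $\int_0^t\int_{\Sigma_\kappa}|\Sf|=O(\kappa^\infty)$. The first claim follows from Markov's inequality.

The ratio $(1-|\hat R|^2)/(1-|R|^2)$ is a smooth function of $R$ on the closed disk, close to one. Using \eqref{eq:bands} again,
\[
\partial_s\log(1-|\hat R|^2)=-2\int\Ff\Re G\dif x+O(|\Sf|).
\]
Integrate in $\lambda$ against a smooth nonnegative cutoff, equal to one on $I$ and supported in its double. Since $\Re G$ is the Hilbert transform of $m_x$, its integral against this cutoff is $O(\kappa^{-C})$. So the weighted integrals of $\log(1-|\hat R|^2)$ and $\log(1-|R_0|^2)$ differ by $O(\kappa^\infty)$. These two nonpositive functions differ by $O(\kappa^\infty)$ outside $\cB$, and the second is $O(|\log\kappa|)$. This proves the second claim.
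\end{proof}

\subsection{Dispersion of the initial radiation}\label{ss:disp}

So far we control $|R|$. This is not enough, because $\int|R_0|$ has size $\kappa_0$ while the soliton has height $\kappa_0^2$. We must use the oscillations of $R$.

\begin{proposition}\label{prop:disp}
Uniformly in $x$, the integral $\int_{\Sigma_\kappa}(\xi-\frac12)\omega\dif\lambda$ is $O(\kappa^{9/10})$. If $N_0$ is large enough, it is $O(\kappa^{5/2})$ for $t\ge T_0$.
\end{proposition}

\begin{proof}
By $|\xi-\frac12|\le|R|/2$, \eqref{eq:R0}, Proposition \ref{prop:LZ} and Lemma \ref{lem:bad}, the whole integral is $O(\kappa^{9/10})$ and the part over $\cR$ is $O(\kappa^{5/2})$.

Let $t\ge T_0$, fix $x$, and set $\ell=t+|x|\ge(2\kappa)^{-N_0}$. The set $\Sigma_\kappa\setminus\cR$ has $O(\kappa^{-2})$ components. Up to measure $O(\kappa^3)$, it is thus tiled by the middle halves of intervals $I$ of length $\kappa^5$ whose doubles it contains. Fix such an $I$, and let $D_I$ be the upper half-disk with diameter $I$. Below, $N$ is a large number on which the exponents $C$ do not depend, and $N_0$ is chosen after $N$.

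\paragraph{Step 1. A factorization.} The function $q=e^{-2kx}\chi/\psi$ is holomorphic in $D_I$. It is continuous and nonzero up to $I$, where $|q|=|1+\rho|$. Set
\[
H(z)=\frac1{\pi i}\int_{I\setminus\cB}\frac{\log|1+\rho(s)|}{s-z}\dif s ,
\]
and define $H_\cB$ in the same way on $I\cap\cB$. Since $1-|R|\ge\kappa^C$ on $I\setminus\cB$, we have $|e^{\pm H}|\le\kappa^{-C}$ in the upper half-plane. By Lemma \ref{lem:bad} and Kolmogorov's weak type inequality, the set
\[
\cB'=I\cap\big(\cB\cup\{|H_\cB|>\kappa^N\}\big)
\]
has measure $O(\kappa^\infty)$. By reflection, $\log q=H+H_\cB+i\theta$, where $\theta$ is holomorphic in the full disk and real on $I$. Put $\varrho=Re^{-2kx-i\theta-H_\cB}$. On $I\setminus\cB$ we have $|\varrho|=|R|$, and the identity $R\psi/\chi=\rho/(1+\rho)$ gives
\begin{equation}\label{eq:two}
\frac1{1+\rho}=1-\varrho e^{-H},\qquad1+\bar\rho=1-|R|^2+\bar\varrho e^{H}.
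\end{equation}

\paragraph{Step 2. The phase $\theta$ is slow.} We claim that $|\theta'|\le\kappa^{2N+47}\ell$ on the middle three quarters of $I$. By interior estimates for harmonic functions, it is enough to bound $\Im\theta$ in $L^1(D_I)$. We have $\log|q|=\log|wG|-2\log|e^{kx}\psi|$, and both $\log|wG|$ and $\Re(H+H_\cB)$ are $O(\kappa^{-C})$ in $L^1(D_I)$. For $x\ge Z$, the same is true of $\log|e^{kx}\psi|$ by \eqref{eq:volt}.

For $x<Z$, we must add $O(\ell)$ terms $\int_J\Re(m+k)\dif x'$, one for each period $J$ between $x$ and $Z$, where $m=\psi_x/\psi$ is the right Weyl function. Such a term vanishes when $u$ is a translate of $\uu$. Let $\upsilon\le\kappa^{30}$. As $m$ is a Herglotz function, its $L^1$ norm on $D_I\cap\{\Im z\le\upsilon\}$ is at most $\kappa^{-C}\upsilon^{1/2}$. For $\Im z\ge\upsilon$, the resolvent identity and the Combes--Thomas estimate bound the term by $\upsilon^{-C}(\delta_J+e^{-c/\upsilon})$. Here $\delta_J$ is the uniform distance from $u$ to the translates of $\uu$ on the $\upsilon^{-3}$-neighborhood of $J$. By {\bf(H0)}, $\sum_J\delta_J^2\le\upsilon^{-C}$. The Cauchy--Schwarz inequality gives
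\[
|\theta'|\le\kappa^{-C}\big(\upsilon^{1/2}\ell+\upsilon^{-C}\ell^{1/2}\big).
\]
The claim follows by taking for $\upsilon$ a large power of $\kappa$, and then $N_0$ large.

\paragraph{Step 3. Averaging.} The derivative of the phase of $e^{4wt-2kx}$ at $s_0\in I$ is $\Omega=2p'(s_0)(x-v(s_0)t)$. We discard the points $s_0\in\Sigma_\kappa$ where $|x-vt|\le\kappa^{32}\ell$. Since $|v|\le C\kappa^{-27}$, there are none unless $\ell\le2\kappa^{-29}t$. Since $|v'|\ge12$, they have total measure $O(\kappa^3)$. At the other points $|\Omega|\ge\kappa^{46}\ell$.

Let $y_0=\kappa^{-47}/\ell$, and let $\Pi$ be the Poisson measure of $s_0+iy_0$, with $s_0$ in the middle half of $I$. By Fubini's theorem, after discarding a further set of measure $O(\kappa^\infty)$, we have $\Pi(\cB')\le\kappa^N$. For $|\lambda-s_0|\le\kappa^{-N}y_0$ and $\lambda\notin\cB'$, Step 2, Proposition \ref{prop:LZ} and Lemma \ref{lem:bad} give, for large $N_0$,
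\[
\varrho=r_0e^{i\Omega(\lambda-s_0)}+O(\kappa^N),\qquad|r_0|=|R_0(s_0)|.
\]
The remaining values of $\lambda$ have $\Pi$-measure $O(\kappa^N)$. Define
\[
\begin{array}{lll}
Y=1-r_0e^{i\Omega(\lambda-s_0)}e^{-H},&\quad Y_0=(1+\rho)^{-1},&\quad\text{if }\Omega>0,\\[3pt]
Y=1-|r_0|^2+\bar r_0e^{-i\Omega(\lambda-s_0)}e^{H},&\quad Y_0=1+\bar\rho,&\quad\text{if }\Omega<0,
\end{array}
\]
except that we set $Y_0=1$ at those remaining values. In both cases $Y$ is holomorphic and bounded by $\kappa^{-C}$ in the upper half-plane, and $|\Im Y(s_0+iy_0)|\le\kappa^{-C}e^{-1/\kappa}$. Moreover $\Re Y_0\ge\kappa^{C_3}$ for some constant $C_3$, and $\|Y-Y_0\|_{L^2(\Pi)}\le\kappa^{N/2-C}$ by \eqref{eq:two}.

Add to $Y$ the function in the Hardy space $H^2(\Pi)$ that has real part $(\kappa^{C_3}-\Re Y)_+$ on $\R$ and is real at $s_0+iy_0$. The sum $Y_1$ is still $\kappa^{N/2-C}$-close to $Y_0$, and it takes values in the half-plane $\Re\ge\kappa^{C_3}$, where $\arg$ is $\kappa^{-C_3}$-Lipschitz. The function $\arg Y_1$ is bounded and harmonic, so its $\Pi$-average is $\arg Y_1(s_0+iy_0)=O(\kappa^\infty)$. Since $\arg Y_0=-\pi(\xi-\frac12)$ outside a set of $\Pi$-measure $O(\kappa^N)$, we obtain
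\[
\Big|\int(\xi-\tfrac12)\dif\Pi\Big|\le\kappa^{N/2-C}\le\kappa^{30},
\]
once $N$ is fixed large enough.

\paragraph{Conclusion.} The Poisson regularization of $\xi-\frac12$ at height $y_0$ thus has integral $O(\kappa^3)$ against $\omega{\bf 1}_{\Sigma_\kappa\setminus\cR}$. This weight has integral and total variation at most $\kappa^{-C}$. Removing the regularization therefore costs at most $\kappa^{-C}y_0^{1/2}$, which is $O(\kappa^3)$ for large $N_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:end}

Assumptions {\bf(H1)}--{\bf(H3)} hold with room to spare at $t=0$. We check that they improve themselves as long as {\bf(H0)} holds.

Propositions \ref{prop:growth} and \ref{prop:second}, together with \eqref{eq:mod}, improve {\bf(H1)}. Proposition \ref{prop:front}(a) improves {\bf(H2)}. By \eqref{eq:trace} and Proposition \ref{prop:disp}, we have $u\le C\kappa^{9/10}$ at all times, and $u\le2b\kappa^2+C\kappa^{5/2}$ for $t\ge T_0$. This improves the first two parts of {\bf(H3)}.

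For the third, let $t\ge2T_0$ and $x\le x_1:=X-\kappa^{-3/2}$. By Proposition \ref{prop:front}(b),
\[
\int_{x_1}^\infty\varphi^2=1-1/\tau(x_1)+\tO(\eta)=1-O(\kappa^\infty).
\]
Since $\varphi$ is normalized and bounded in $H^1$, it follows that $\varphi(x)^2=O(\kappa^\infty)$. For $\lambda_0<\lambda<\lambda_1$, the spectral representation gives $G(\lambda)\ge c-\varphi(x)^2/(\lambda-\lambda_0)$. Hence $\xi=0$ on $(\lambda_0+\kappa^3,\lambda_1)$, and \eqref{eq:trace} yields
\[
u(x)\le2(0.9\,\vartheta\kappa)^2+C\kappa^{5/2}\le b\kappa^2/6 .
\]
At time $T_0$ we have used only the first part of {\bf(H3)}, and at time $2T_0$ only the first two. So each new inequality holds strictly when it comes into force. By continuity, {\bf(H1)}--{\bf(H3)} hold as long as {\bf(H0)} does.

By Proposition \ref{prop:growth}, after time $3T_0$ the parameter $\kappa$ increases by at least $\exp(-C/\kappa_0^2)$ in each period. So before time $\exp(C_h/\varepsilon^2)$, either $d(u)$ exceeds one, or $\kappa$ reaches $\kappa_*$. In the second case, Proposition \ref{prop:front}(b) and formula \eqref{eq:crest} below show that the crest nearest to $X$ has height at least $b\kappa_*^2$. The theorem follows with $\delta=b\kappa_*^2$.\qed

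\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Cauchy problem and local smoothing}\label{app:cauchy}

Let $f(u)=3u^2+4E_2u+g(u)$. The perturbation $y=u-\uu$ solves
\[
y_t+y_{xxx}+\partial_x\big(f(\uu+y)-f(\uu)\big)=0 .
\]
Since $\uu$ is smooth and periodic, Kato's energy method \cite{Kato} applies. It gives a unique local solution in $H^\infty$, which persists while its $H^2$ norm is finite. As $f''$ is bounded, $\|y\|_{L^2}$ grows at most exponentially, and the relative Hamiltonian then controls $\|y\|_{H^1}$. Next, integrate $u_{xx}^2-\frac53f'(u)u_x^2$ after subtracting its first order Taylor polynomial at $\uu$. The time derivative of this integral is bounded by $C(\|y\|_{H^1})(1+\|y\|_{H^2}^2)$, so the solution is global. Weighted energy estimates propagate the Schwartz class and the conditions $e^{px}y\in H^\infty$, $p>0$, locally uniformly for $t\ge0$.

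To prove \eqref{eq:smooth}, let $s=x-X(t)+3\kappa(t)^{-3/2}$, with $t$ fixed. Choose weights $\omega_m$ comparable to $e^s$ for $s<0$ and to $(1+s)^m$ for $s>0$, with $\omega_m'\asymp\omega_{m-1}$ and $|\omega_m'''|\le C\omega_m'$. Since $y$ is bounded, the Cauchy--Schwarz inequality and Moser's estimate on unit intervals give
\[
\frac{{\rm d}}{{\rm d}t}\int\omega_m|\partial_x^jy|^2+\int\omega_m'|\partial_x^{j+1}y|^2\le C_{j,m}\sum_{i\le j}\int\omega_{m+1}|\partial_x^iy|^2 .
\]
By {\bf(H2)}, $\int\omega_my^2\le C_m\kappa^{-C_m}$ on $[t-1,t]$, for every $m$. Induction on $j$ over shrinking time intervals gives \eqref{eq:smooth}.

\subsection{Proof of Lemma \ref{lem:shape}}\label{app:shape}

The function $e^{2\kappa x}e(x)^2$ is periodic in $x$, analytic in $\kappa$, and equal to $\mu-E_0$ at $\kappa=0$. Integrating its Fourier series, we find
\[
\tau=1+e^{-2\kappa(x-X)}\theta_\kappa(x),
\]
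with $\theta_\kappa$ periodic, analytic in $\kappa$, and $\theta_0=1$. So $(U-\uu)/\kappa$ is a smooth function of $(x,\kappa(x-X),\kappa)$ with bounded derivatives. Hence $U$ can be positive only within $O(\kappa)$ of $\Xi\Z$. Near $0$ it has a nondegenerate maximum, at a point $x_c$ which is $\kappa$ times a smooth function of $(\kappa X,\kappa)$.

Multiply the second identity in \eqref{eq:prod} by $U_x$ and integrate from $+\infty$. This gives
\[
\tfrac12U_x^2+U^3+2E_2U^2+4E_0E_1U=8w(\lambda_0)\big((\varphi^U_x)^2+(U+\lambda_0)(\varphi^U)^2\big).
\]
At $x_c$ we have $\varphi^U_x=O(\kappa)\varphi^U$. Up to factors $1+O(\kappa)$, uniformly in $X$,
\[
w(\lambda_0)=2b(\bar\mu-E_0)\kappa,\qquad\varphi^U(x_c)^2=\frac{\kappa E_1\operatorname{sech}^2\kappa X}{2(\bar\mu-E_0)} .
\]
Therefore
\begin{equation}\label{eq:crest}
U(x_c)=\kappa^2{\sf h}(\kappa X,\kappa),\qquad {\sf h}(s,\kappa)=2b\,(1+O(\kappa))\operatorname{sech}^2s ,
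\end{equation}
where ${\sf h}$ is smooth with bounded derivatives. The function ${\sf h}(\cdot,\kappa)$ has a nondegenerate global maximum ${\sf h}_*$ at a point $\kappa X_*$, with ${\sf h}_*$ and $X_*$ smooth in $\kappa$. This proves the claims on $U_{\max}=\kappa^2{\sf h}_*$ and on $U$.

By Taylor's formula, $U(x_c+\kappa^2y)=\kappa^2({\sf h}-\kappa^2y^2{\sf q})$, where ${\sf q}$ is a smooth function of $(\kappa^2y,\kappa X,\kappa)$ that tends to $2E_0E_1$. Where $U>0$,
\[
\frac1U-\frac1{U_{\max}}=\frac{{\sf h}_*-{\sf h}+\kappa^2y^2{\sf q}}{\kappa^2{\sf h}_*({\sf h}-\kappa^2y^2{\sf q})}\ge c\big(y^2+(X-X_*)^2\big).
\]
As $\kappa\to0$, the left-hand side tends to $(X-X_*)^2/(2b)+E_0E_1y^2/(2b^2)$. This gives the Gaussian limit and the Gaussian bound.

Finally, at fixed $y$, all $X$-derivatives of $U$ are $O(\kappa^4(1+|X|+y^2))$. So the $j$-th derivative of $e^{-1/U}$ is at most $C_j(1+|X|+y^2)^j(\kappa^2/U)^{2j}e^{-1/U}$. Since $\kappa^2/U\le C+(1/U-1/U_{\max})$, the extra factors are absorbed by the exponential.\qed

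\end{document}
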